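# Wireless ad-hoc networks: Majority voting and the $n^{2/3}$ law for the fixed SNR regime

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Aeron and Saligrama that a fixed SNR network of $n$ nodes supports a sum rate of order $n^{2/3}$, so that their network metric $\rho(n)$ is at least of order $n^{-1/3}$. In our protocol every transmitted symbol is $\pm1$, every receiver keeps only the sign of what it hears, and every symbol is detected by a majority vote. A single lemma shows that such a vote turns a fading channel with interference into a binary symmetric channel. It covers both the long range and the nearest neighbor transmissions, and the rest of the proof is counting. The only outside results used are Hoeffding's inequality and the coding theorem for the binary symmetric channel.

## 1 Introduction

We study $n$ nodes on a square grid, grouped into source-destination (S-D) pairs that share a fading channel. The SNR of the most distant pair does not depend on $n$, so throughput is limited by interference. Multi-hop relaying gives a sum rate of order $\sqrt n$ [2]. Aeron and Saligrama [1] showed that collaboration among the destinations raises this to $n^{2/3}$. Their protocol has three analog stages, and their proof follows the moments of products of fading matrices through all three.

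Stronger scaling laws have since been proved in closely related models. Özgür, Lévêque and Tse [3] convert a scheme of throughput $n^\beta$ into one of throughput $n^{1/(2-\beta)}$, which gives the exponent $2/3$ from $\beta=1/2$. This step needs a lower bound on the mutual information of a distributed MIMO channel and a proof that the bound survives quantization. It also needs an analysis of interference between clusters and a separate treatment of adjacent clusters. Related schemes appear in [4, 5, 6]. Ergodic interference alignment [7, 8] gives linear scaling by a conceptually simple argument, but the sources must follow the instantaneous fading of the whole network. The sources in [1] know nothing about the fading, and neither do ours.

Our aim is a simpler proof of the theorem of [1], not a better exponent. The proof has no MIMO capacity estimate, no quantization theorem, no hierarchy, no beamforming, no power control and no partition into clusters. The following example gives the idea.

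*Example* 1.1. Suppose $m$ sources send symbols $\pm1$ at once and $m$ nodes listen. The sign heard by one listener has correlation of order $1/\sqrt m$ with the contribution of any one source. A majority over all the listeners therefore has a constant advantage, for each of the $m$ sources. Now let the listeners fill a box of radius $M$, so that $m$ is of order $M^2$, and let the center of the box count the votes. Giving every center one turn moves about $nM^2$ packets in about $n$ time slots. Carrying the signs to the centers and the packets back out takes about $M^3$ slots, because all boxes can work in parallel. With $M=n^{1/3}$ the sum rate is of order $n^{2/3}$.

Much of the architecture is borrowed. Letting the sources of a neighborhood of $n^{2/3}$ destinations transmit together comes from [1]. Forwarding quantized observations digitally comes from [3], and treating this as an all-to-all exchange comes from [4]. The closest earlier scheme is the multiple access phase of Niesen, Gupta and Shah [5], where each part of a message is decoded by matched filtering at a different relay. One-bit reception and its analysis by the arcsine law are familiar in the MIMO literature [9, 10, 11], and majority decisions with coarse channel knowledge appear for a single user in [12]. What we add is the reduction of every link in the network to one binary symmetric channel, whatever the interferers send, and a schedule on overlapping boxes that exploits it.

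Sections 2 and 3 give the model and the theorem. Section 4 sets up notation and states the voting lemma. The protocol is described in Section 5 and analyzed in Section 6. Section 7 concludes, and the appendix proves the three lemmas.

## 2 Problem Set-up

We use the scale invariant model of [1]. Let $n=L^2$ with $L$ even, and place the nodes at the points of $\{1,\dots,L\}^2$. The left half $V$ consists of sources and the right half $W$ of destinations. They are paired by an arbitrary bijection, which covers the random pairing of [1]. Write $d_{qp}$ for the distance between nodes $q$ and $p$, and $d_{\max}$ for the largest S-D distance. A source in the first column is at least $L/2$ away from $W$, so

$$L/2\le d_{\max}\le\sqrt2\,L. \tag{1}$$

When the nodes of a set $T$ transmit, a node $q\notin T$ receives

$$Y_q=\sum_{p\in T}\sqrt{g_{qp}}\,h_{qp}X_p+N_q,\qquad g_{qp}=\sigma\Big(\frac{d_{\max}}{d_{qp}}\Big)^{\alpha},\qquad \mathbf E|X_p|^2\le1. \tag{2}$$

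Here $\alpha>2$, and $\sigma=SNR_0>0$ is the worst case SNR. The $h_{qp}$ and $N_q$ are independent $\mathbb{CN}(0,1)$ variables. They are drawn afresh in each channel use, as in the memoryless channel of [1, Section 6.3.2].

The metric $\rho(n)$ is the supremum of achievable network sum rates divided by $\sum_{s,d}C_0^{sd}$, where $C_0^{sd}$ is the capacity of the pair $(s,d)$ in isolation. Logarithms are to base 2.

**Channel knowledge:** The theorem of [1] does not restrict channel knowledge. The protocol there gives a receive node the gains from its cluster's sources to all nodes of its sub-cluster, together with its own outgoing gains. We also use non-local knowledge on the receive side. A decoder needs the sign of $\operatorname{Re}h_{qv}$ for each transmitter $v$ that it decodes and each listener $q$ whose vote it counts. This involves more listeners than in [1], but only one bit per gain, and no node needs its outgoing gains.

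## 3 Main Result

**Definition 3.1.** A **network sum rate** $\Gamma$ is achievable if there is a sequence of protocols that deliver at least $\Gamma$ message bits per channel use, summed over the S-D pairs, with probability of any error tending to zero. The number of nodes is fixed in this limit.

Define two constants that do not depend on $n$:

$$S=\sum_{z\in\mathbb Z^2\setminus\{0\}}|z|^{-\alpha},\qquad K=\big\lceil 10\,(3^\alpha/\sigma+18^\alpha+S)\big\rceil .$$

The sum is finite because $\alpha>2$.

**Encoding:** The binary symmetric channel with crossover probability $1/7$ has capacity greater than $1/3$. By Shannon's theorem [13], it has codes with $2^b$ codewords in $\{\pm1\}^{3b}$ whose maximal error probability $\epsilon_b$ tends to zero as $b\to\infty$. All nodes use the same such code. A *packet* is a string of $b$ bits. A node sends a packet by transmitting its codeword with every symbol repeated $K$ times. This takes $3Kb$ channel uses, which we call a *slot*.

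**Theorem 3.1 (Main Result).** *For every $\alpha>2$, $\sigma>0$, $n$ and pairing as in Section 2, the network sum rate*

$$\frac{n^{2/3}}{7000\,K^2}$$

*is achievable. Consequently $\rho(n)\ge c''n^{-1/3}$, where $c''>0$ depends only on $\alpha$ and $\sigma$.*

## 4 Notation

Let $M=\lfloor n^{1/3}\rfloor$. For $c\in W$ define the box

$$R(c)=\{q\in W:\ \|q-c\|_\infty\le M\}.$$

We call $c$ the *hub* of this box. The boxes overlap, and $q\in R(c)$ if and only if $c\in R(q)$. Each side of a box has at least $\min(M+1,L/2)\ge n^{1/3}/2$ nodes, so

$$|R(c)|\ge n^{2/3}/4. \tag{3}$$

Let $V_0$ be the set of sources in the first $\lceil L/4\rceil$ columns. Then $|V_0|\ge n/4$, and $V_0$ is at distance at least $L/4$ from $W$. The theorem concerns the sum rate, so we serve only $V_0$. Remark 6.1 shows how to serve all the sources.

**Definition 4.1.** The *report* of a node $q$ on a slot is the list of the $3Kb$ signs $\operatorname{sgn}\operatorname{Re}Y_q$ in that slot. It fills $3K$ packets.

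**Definition 4.2.** Let $T$ be the set of transmitting nodes, and let $B$ be a nonempty set of other nodes. A node $v\in T$ is *audible* to $B$ if

$$\frac{1+\sum_{p\in T}g_{qp}}{|B|\,g_{qv}}\le\frac K{10}\qquad\text{for all }q\in B. \tag{4}$$

**Lemma 4.1 (Voting).** *Suppose that each node of $T$ sends a packet in a slot, and that $v\in T$ is audible to $B$. Then the packet of $v$ can be decoded from the reports of the nodes $q\in B$ and the signs of $\operatorname{Re}h_{qv}$, $q\in B$, in that slot. The error probability is at most $\epsilon_b$, whichever packets are sent.*

The proof is in Section 8.1.

## 5 Outline of Network Protocol

A source in $V_0$ with destination $w$ splits its message into $|R(w)|$ packets, one for each hub $c\in R(w)$. Let $T_c$ be the set of sources in $V_0$ whose destinations lie in $R(c)$. These are exactly the sources that have a packet for $c$.

**Phase 1: Transmission.** Each hub $c\in W$ is given one slot. In it the sources in $T_c$ simultaneously send their packets for $c$, and every node of $R(c)$ records its report.

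**Phase 2: Local information exchange.** The reports on the slot of each hub are carried to that hub by nearest neighbor hops.

**Phase 3: Detection and delivery.** Each hub $c$ decodes the packets of $T_c$ by voting. It passes them on to their destinations, again by nearest neighbor hops.

## 6 Proof of the main result

### 6.1 Transmission phase

This phase takes $n/2$ slots. For $p\in V_0$ and $q\in W$ we have $L/4\le d_{qp}\le\sqrt2L$. By (1), $d_{\max}/d_{qp}$ lies in $[1/3,6]$, and so $3^{-\alpha}\sigma\le g_{qp}\le6^\alpha\sigma$. Since $|T_c|\le|R(c)|$, the left side of (4) with $T=T_c$ and $B=R(c)$ is at most

$$\frac{1+|R(c)|\,6^\alpha\sigma}{|R(c)|\,3^{-\alpha}\sigma}\le\frac{3^\alpha}{\sigma}+18^\alpha\le\frac K{10}.$$

Thus every source in $T_c$ is audible to $R(c)$.

### 6.2 Local information exchange

In an *exchange*, every node $q\in W$ has at most one packet for each node of $R(q)$, and all these packets are to be delivered.

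**Lemma 6.1.** *An exchange can be carried out in at most $36n$ slots. In each hop the sender is audible to the single node that receives from it.*

The proof is in Section 8.2. In Phase 2 each node $q$ has one report for each hub in $R(q)$. This phase therefore consists of $3K$ exchanges.

### 6.3 Detection and delivery

Hub $c$ now holds the reports of all of $R(c)$ on its slot. By Section 6.1 and Lemma 4.1, it can decode each source in $T_c$. It then has at most one packet for each node of $R(c)$, so one more exchange completes the protocol.

**Probability of error:** Say that a decoding, at a hub or in a hop, *fails* if the decoder, applied to the true reports, does not return the packet that was transmitted. The packets sent in a slot depend only on the messages and on the past, so they are independent of the fading and noise in that slot. By Lemma 4.1, each decoding fails with probability at most $\epsilon_b$.

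If no decoding fails, then the hubs receive the true reports and all messages arrive intact. The number of decodings does not depend on $b$. By the union bound, the probability of error tends to zero as $b\to\infty$.

### 6.4 Average network sum rate

The protocol uses at most

$$n/2+(3K+1)\cdot36n\le145Kn$$

slots, each of $3Kb$ channel uses. By (3), it delivers at least $n^{2/3}/4$ packets for each of at least $n/4$ sources. Its sum rate is therefore at least

$$\frac{(n/4)(n^{2/3}/4)\,b}{145Kn\cdot3Kb}\ge\frac{n^{2/3}}{7000K^2}.$$

**The metric $\rho(n)$:** Nearby pairs have SNR larger than $\sigma$, but this changes the denominator of $\rho(n)$ only by a constant factor.

**Lemma 6.2.** $\ \sum_{s,d}C_0^{sd}\le\frac n2\big(1+\log(1+\sigma)+\alpha\log(4e)\big)$.

The proof is in Section 8.3. Dividing the sum rate by this bound gives $\rho(n)\ge c''n^{-1/3}$, and Theorem 3.1 follows. $\square$

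The next two remarks are not needed for the theorem.

*Remark* 6.1. With power control, every pair can be served at a rate of order $n^{-1/3}$. Take $n$ large enough that $M<L/2$, and replace $V_0$ by $V$. For hub $c$, let $B$ consist of the nodes of $R(c)$ outside the $\lfloor M/2\rfloor$ columns of $W$ nearest to $V$. Then $|B|\ge|R(c)|/2$.

A source $v$ is at some distance $D_v>M/2$ from $B$, and $B$ has diameter less than $3M$. Hence $D_v\le d_{qv}\le7D_v$ for all $q\in B$. Let $v$ transmit with power $(D_v/2L)^\alpha\le1$. By (1), its effective gains to $B$ lie in $[28^{-\alpha}\sigma,\sigma]$. Lemma 4.1 holds for arbitrary positive gains, so the proof goes through once $K$ is increased to at least $20\cdot28^\alpha(1+1/\sigma)$.

*Remark* 6.2. Suppose instead that the fading is constant on independent blocks of $\tau\ge(2M+1)^2$ channel uses. Then it suffices that each node knows its own incoming gains. Interleave $\tau$ copies of the protocol, so that each copy sees the channel (2) and all copies share the same gains. In each block of Phase 1 a listener records $\tau$ signs of observations, and it can append the $|T_c|\le\tau$ signs of gains that the hub needs. This at most doubles the length of Phase 2.

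## 7 Conclusions and future research directions

The $n^{2/3}$ law follows from one estimate on majority votes and a count of slots. The exponent comes from balancing the $n/2$ long range slots against the order $M^3$ slots of local forwarding. The hypothesis $\alpha>2$ is used only to make $S$ finite. We have not tried to optimize the constants. Like [1], our proof uses non-local channel knowledge when the fading changes in every channel use. It would be interesting to know the best exponent in that setting when each node knows only its own incoming gains.

## 8 Appendix

### 8.1 Proof of Lemma 4.1

Fix the packets, and consider one position of the code. Each $p\in T$ repeats a symbol $x_p\in\{\pm1\}$ for $K$ channel uses. In each of these uses, each $q\in B$ contributes the *vote*

$$\operatorname{sgn}(\operatorname{Re}h_{qv})\,\operatorname{sgn}(\operatorname{Re}Y_q).$$

The decoder estimates $x_v$ by the majority of the $m=K|B|$ votes, breaking a tie with a fair coin.

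Put $U_{qp}=x_p\operatorname{Re}h_{qp}$. For every choice of the symbols, the $U_{qp}$ and $\operatorname{Re}N_q$ are independent $\mathcal N(0,1/2)$ variables. A vote multiplied by $x_v$ equals

$$\xi=\operatorname{sgn}(U_{qv})\,\operatorname{sgn}\Big(\sum_{p\in T}\sqrt{g_{qp}}\,U_{qp}+\operatorname{Re}N_q\Big).$$

So the $m$ variables $\xi$ are independent, and their laws do not depend on the symbols. By (4), the two Gaussian variables in this formula have correlation

$$r=\Big(\frac{g_{qv}}{1+\sum_{p\in T}g_{qp}}\Big)^{1/2}\ge\sqrt{10/m}.$$

Up to scaling, they are the projections of a standard planar Gaussian vector on two directions at angle $\arccos r$. By rotational symmetry, their signs differ with probability $(\arccos r)/\pi$. This gives the classical arcsine law, and hence

$$\mathbf E\,\xi=\frac2\pi\arcsin r\ \ge\ \frac2\pi\sqrt{10/m}=:\mu .$$

Hoeffding's inequality [14] states that a sum of $m$ independent $\pm1$ variables, each of mean at least $\mu>0$, is nonpositive with probability at most $e^{-m\mu^2/2}$. The majority is therefore wrong with probability at most $e^{-20/\pi^2}<1/7$.

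Different code positions use independent fading and noise. The estimates are thus the output of a memoryless binary symmetric channel whose input is the codeword of $v$. Its crossover probability is less than $1/7$ and is determined by the known numbers $g_{qp}$. The decoder adds independent flips to raise the crossover probability to exactly $1/7$, and then decodes with error probability at most $\epsilon_b$. $\square$

### 8.2 Proof of Lemma 6.1

We first show that in two slots every node of $W$ can pass one packet to its neighbor in a prescribed grid direction. Color $W$ as a checkerboard, and let each color transmit in one of the slots. Neighbors have opposite colors, so each intended receiver $q$ is listening when its neighbor $v$ transmits. We have $g_{qv}=\sigma d_{\max}^\alpha\ge\sigma$ and $\sum_{p\in T}g_{qp}\le S\,g_{qv}$. The left side of (4) with $B=\{q\}$ is therefore at most $1/\sigma+S\le K/10$, and $v$ is audible to $\{q\}$.

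Now group the packets of the exchange by their displacement from sender to recipient. There are at most $(2M+1)^2\le9M^2$ displacements, and we handle them one at a time. Packets with the same displacement start at distinct nodes. Move them in lockstep, first horizontally and then vertically. They occupy distinct nodes after every hop, they stay inside the rectangle $W$, and they arrive after at most $2M$ hops. The total number of slots is at most

$$9M^2\cdot2M\cdot2=36M^3\le36n. \qquad\square$$

### 8.3 Proof of Lemma 6.2

Consider an isolated pair with gain $g$. Even if both ends know the fading, its capacity is at most the supremum of $\mathbf E\log(1+gP|h|^2)$ over power allocations $P=P(h)$ with $\mathbf EP\le1$. Since $1+gP|h|^2\le(1+gP)(1+|h|^2)$, Jensen's inequality bounds this by $1+\log(1+g)$.

Let $k=L/2$, and number the columns of $V$ by $j=1,\dots,k$, starting next to $W$. A source in column $j$ is at distance at least $j$ from its destination. By (1), its gain satisfies $g\le\sigma(4k/j)^\alpha$, and so

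$$C_0^{sd}\le1+\log(1+\sigma)+\alpha\log(4k/j).$$

Because $k!\ge(k/e)^k$, we have $\sum_{j=1}^k\log(4k/j)\le k\log(4e)$. Summing over the $k$ columns of $L$ sources each gives the claim. $\square$

## References

[1] S. Aeron and V. Saligrama, "Wireless ad-hoc networks: Strategies and scaling laws for the fixed SNR regime," arXiv, August 2006; *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[2] P. Gupta and P. R. Kumar, "The capacity of wireless networks," *IEEE Trans. Inf. Theory*, vol. 46, pp. 388–404, 2000.

[3] A. Özgür, O. Lévêque and D. Tse, "Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks," *IEEE Trans. Inf. Theory*, vol. 53, pp. 3549–3572, 2007.

[4] A. Özgür and O. Lévêque, "Throughput-delay trade-off for hierarchical cooperation in ad hoc wireless networks," arXiv:0802.2013.

[5] U. Niesen, P. Gupta and D. Shah, "On capacity scaling in arbitrary wireless networks," arXiv:0711.2745.

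[6] S. Vakil and B. Liang, "Joint cooperation and multi-hopping increase the capacity of wireless networks," arXiv:0805.3569.

[7] B. Nazer, M. Gastpar, S. A. Jafar and S. Vishwanath, "Ergodic interference alignment," arXiv:0901.4379.

[8] U. Niesen, "Interference alignment in dense wireless networks," arXiv:0912.0868.

[9] C. Risi, D. Persson and E. G. Larsson, "Massive MIMO with 1-bit ADC," arXiv:1404.7736.

[10] J. Choi, D. J. Love, D. R. Brown III and M. Boutin, "Distributed reception with spatial multiplexing: MIMO systems for the Internet of Things," arXiv:1409.7850.

[11] Y. Li, C. Tao, G. Seco-Granados, A. Mezghani, A. L. Swindlehurst and L. Liu, "Channel estimation and performance analysis of one-bit massive MIMO systems," arXiv:1609.07427.

[12] A. Ravinath, M. Ding, B. Gouda, I. Atzeni and A. Tölli, "SEP analysis of a low-resolution SIMO system with M-PSK over fading channels," arXiv:2601.03387.

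[13] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006, Chapter 7.

[14] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, pp. 13–30, 1963.
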